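\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\theta^\dagger}
\newcommand{\est}{\hat\theta_n}
\newcommand{\m}{\mathbf{m}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\pc}{\xrightarrow{\ \Prob\ }}
\newcommand{\dc}{\xrightarrow{\ d\ }}

\title{A Short Proof of the Limit Theorems for Hypo-Elliptic\\
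Contrast Estimators under a Weak Design Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the contrast estimators of Iguchi and Beskos for two classes of
hypo-elliptic Stochastic Differential Equations (SDEs), observed $n$ times with
step-size $h$. These estimators are consistent when $h\to0$ and $nh\to\infty$,
and asymptotically normal when also $nh^p\to0$, for a chosen integer $p\ge2$.
The existing proof treats the blocks of the parameter in turn, and needs a
preliminary rate of convergence for each smooth block before it can pass to the
next. We give a short, self-contained proof that covers both classes and all $p$
at once and uses no preliminary rates. Consistency follows from two comparisons
of values of the contrast, and needs no invertibility of the information matrix.
Asymptotic normality follows from an exact quadratic representation of the
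contrast.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns parametric inference for ergodic SDEs in which the noise acts
directly on only some of the coordinates. Let $W$ be a standard multivariate
Brownian motion on a filtered space $(\Omega,\cF,\{\cF_t\},\Prob)$. We split the
state into blocks, $x=(x_0,\dots,x_L)\in\R^N$ with $L\in\{1,2\}$, and study the
model
\begin{equation}\label{eq:sde}
\begin{aligned}
dX_{0,t}&=\mu_0(X_t,\beta_0)\,dt+A(X_t,\sigma)\,dW_t;\\
dX_{k,t}&=\mu_k(X_t,\beta_k)\,dt,\qquad 1\le k\le L,
\end{aligned}
\end{equation}
started at a fixed point. When $L=2$, the drift $\mu_2$ does not depend on $x_0$.
Thus the noise enters the \emph{rough} block $x_0$ and reaches the \emph{smooth}
block $x_k$ after $k$ integrations. The parameter
$\theta=(\beta_0,\dots,\beta_L,\sigma)$ ranges over a product
$\Theta\subset\R^{N_\theta}$ of compact sets, one for each block, and the true
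value $\tp$ is an interior point. The case $L=1$ is the class (Hypo-I) of
\citet{IB}, whose labels $(R,S)$ are our $(0,1)$. The case $L=2$ is their class
(Hypo-II), whose labels $(R,S_2,S_1)$ are our $(0,1,2)$. The data are $X_{t_i}$,
with $t_i=ih$, $0\le i\le n$ and $h=h_n$. All limits are taken as
\begin{equation}\label{eq:regime}
n\to\infty,\qquad h\to0,\qquad nh\to\infty .
\end{equation}

For elliptic SDEs, \citet{Kessler} and \citet{UY} used high-order moment
expansions to obtain a central limit theorem (CLT) under the design condition
$nh^p\to0$, with $p$ arbitrary. For $L=1$, CLTs under $nh^2\to0$ are due to
\citet{DS}, \citet{Mel} and \citet{GY20,GY21}, and \citet{IBG25} reached
$nh^3\to0$. The case $L=2$ was treated under $nh^2\to0$ by \citet{IBG24}.
\citet{IB} then covered both classes for every $p\ge2$, and theirs is the only
proof of this result that we know. Among later works, \citet{GY24} retain the
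condition $nh^2\to0$, while \citet{Nguyen} treats elliptic models.

The main obstacle is that the standardised residuals, which are of order one at
$\tp$, can be as large as $h^{1/2-L}$ at other parameter values. \citet{IB}
remove these large terms one block at a time. For $L=2$ they prove consistency
for $\beta_2$, expand the score to get a rate for $\beta_2$, and use this rate to
prove consistency for $\beta_1$. They expand the score again to get a rate for
$\beta_1$, and then turn to $\sigma$ and $\beta_0$. The rates are needed once
more for the convergence of the Hessian in the CLT. Each stage has its own
decomposition of the contrast, in which divergent terms have to cancel.

Our proof does not expand the large terms. They enter the contrast through a
quadratic form that is essentially positive, so they must be small at a
minimiser. In detail, our contributions are as follows.
\begin{description}
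\item[(a)] One inequality shows that the fitted conditional mean is accurate on
the scale of the noise, and gives consistency for $\beta_1,\dots,\beta_L,\sigma$
together. A second comparison deals with $\beta_0$. No information matrix is
inverted, whereas the preliminary rates of \citet{IB} rely on such an inversion.
\item[(b)] We write the contrast exactly as a quadratic form plus a linear form
in the rescaled parameter. The coefficients converge along \emph{every}
consistent sequence, so the CLT follows by completing the square.
\item[(c)] We prove all model-specific ingredients. The moment expansions come
from It\^o's formula applied to the approximate mean. The constants $1$, $12$,
$720$ in the information matrix, and its block-diagonal form, come from three
Legendre polynomials.
\end{description}
Table~\ref{tab} compares the two proofs. Three hypotheses that \citet{IB} use
implicitly are made explicit here; see Remark~\ref{rem:hyp}.

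\begin{table}[t]
\centering
\caption{Structure of the two proofs for $L=2$}\label{tab}
\begin{tabular}{lcc}
\toprule
 & \citet{IB} & This paper\\
\midrule
Consistency arguments & 4 & 2\\
Preliminary rates for blocks of the estimator & 2 & none\\
Convergence results for the Hessian of the contrast & 3 & none\\
Derivatives in $\theta$ assumed & 3 & 2\\
\bottomrule
\end{tabular}
\end{table}

Several of our tools are borrowed. Point (a) adapts the basic inequality of least
squares theory \citep{vdG}, and bounds its cross term with a quadratic offset in
the manner of \citet{RS} and \citet{LRS}. The comparison used for $\beta_0$, and
the matrix identity behind it, are those of \citet{IB}. Completing the square is
the classical argument of \citet{Pollard}. Lemma~\ref{lem:avg} is a version of
standard estimates in \citet{Kessler} and \citet{GY20}, and the latter work also
uses Sobolev embedding to control suprema. Identities equivalent to those of
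Lemma~\ref{lem:cov} were obtained by block matrix calculations in \citet{GY20},
\citet{IBG24} and \citet{IB}. The link between iterated integrals of Brownian
motion and Legendre polynomials is known; see \citet{Hab}.

Section~\ref{sec:model} sets up the contrast and Section~\ref{sec:main} states
the two theorems, which are proved in Section~\ref{sec:pf}.
Section~\ref{sec:conc} contains closing comments. The four auxiliary lemmas are
proved in Appendix~\ref{app}.

\medskip\noindent\textbf{Notation.}
The process $X$ always runs under $\tp$, and a dagger marks evaluation at $\tp$.
We write $\cL$ for the generator of \eqref{eq:sde} with parameter $\theta$, and
$\cL^jx_k$ for its $j$-th power applied to $x\mapsto x_k$. Polynomial growth
means polynomial growth in $x$, uniformly in $\theta$. The class $\cC^m$ consists
of the functions $f(x,\theta)$ whose mixed derivatives, of order at most $m$ in
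$x$ and at most $2$ in $\theta$, are continuous and of polynomial growth.
Smoothness and growth conditions are understood to hold on a neighbourhood of
$\Theta$, or on $\Theta$ itself if it is convex. After covering $\Theta$ by
finitely many balls, we may therefore treat it as a convex body whenever we bound
a supremum by means of derivatives in $\theta$.

We suppress the index $i$ of the observation. Functions of $x$ are evaluated at
$X_{t_{i-1}}$, and we set $\E_{i-1}=\E[\,\cdot\,|\cF_{t_{i-1}}]$. We write
$\langle F\rangle$ for the average of $F$ over $1\le i\le n$. We write
$F=\cO(h^\alpha)$ if
\[
\bigl\|\sup\nolimits_\theta|F|\,\bigr\|_{L^q}\le C_q\,h^\alpha
\quad\text{for every }q<\infty,\text{ uniformly in $i$ and $n$}.
\]
Such bounds multiply, and they are preserved by $\E_{i-1}$ and
$\langle\cdot\rangle$. In view of \eqref{eq:regime} we assume $1/n\le h\le1$.

\section{Model Conditions and the Contrast Function}\label{sec:model}

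Fix an integer $p\ge2$ and let $K=\lfloor p/2\rfloor$.

\subsection{Hypo-Ellipticity and Regularity}

With $D_k$ denoting a Jacobian matrix, we define
\[
D_k=\partial_{x_{k-1}}\mu_k,\qquad P_0=A,\qquad P_k=D_kP_{k-1},\qquad
a_k=P_kP_k^\top .
\]
\begin{enumerate}[label=H\arabic*.,ref=H\arabic*,leftmargin=32pt]
\item\label{H1} For $0\le k\le L$, the matrix $a_k$ is invertible and $a_k^{-1}$
has polynomial growth.
\item\label{H2} $A\in\cC^{2K+2}$, and $\mu_k\in\cC^{2K+2k}$ for $0\le k\le L$.
\end{enumerate}
Let $\Sigma(x,\theta)$ and $\Psi_j(x,\theta)$, $0\le j\le L$, be the matrix and
the block columns with blocks
\begin{equation}\label{eq:Sigma}
[\Sigma]_{kl}=\frac{P_kP_l^\top}{k!\,l!\,(k+l+1)},\qquad
[\Psi_j]_k=\frac{D_k\cdots D_{j+1}}{(k-j+1)!}\,\mathbf 1_{k\ge j},
\qquad 0\le k,l\le L,
\end{equation}
an empty product being the identity. None of them depends on $\beta_0$.

\begin{lemma}\label{lem:cov}
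Under \ref{H1}--\ref{H2}, $\Sigma$ is positive definite and
$\Lambda=\Sigma^{-1}$ has polynomial growth. With $(c_0,c_1,c_2)=(1,12,720)$,
\begin{equation}\label{eq:orth}
\Lambda\Psi_0=\begin{bmatrix}a_0^{-1}\\0\end{bmatrix},\qquad
\Psi_j^\top\Lambda\Psi_l=
\begin{cases}c_j\,a_j^{-1},&j=l;\\0,&j\ne l.\end{cases}
\end{equation}
\end{lemma}

\subsection{The Contrast Estimator}

The approximate conditional mean and the standardised residual have blocks
\[
r_k(h,x,\theta)=\sum_{j=0}^{K+k}\frac{h^j}{j!}\,\cL^jx_k,\qquad
\m_k(\theta)=\frac{X_{k,t_i}-r_k(h,X_{t_{i-1}},\theta)}{h^{k+1/2}} .
\]
Put $V_{k,u}=(\partial_{x_0}\cL^{k+u}x_k)A$ for $0\le u\le K$. Then
$V_{k,0}=P_k$. For $0\le j\le K$, define $\Sigma_j$ by
\begin{equation}\label{eq:Sigmaj}
[\Sigma_j]_{kl}=\sum_{u+v+w=j}
\frac{(k+l+u+v)!}{(k+u)!\,(l+v)!\,(k+l+j+1)!}\;
\cL^w\bigl(V_{k,u}V_{l,v}^\top\bigr),
\end{equation}
so that $\Sigma_0=\Sigma$. The calculation in Appendix~\ref{app:mom} shows that
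these are the coefficients of the It\^o--Taylor expansion of the second moments
of $\m$, which is how \citet{IB} define them.

Let $J=0$ if $p=2$, and $J=K$ if $p\ge3$. Set $\Xi=\sum_{j\le J}h^j\Sigma_j$, and
let
\[
G=\sum_{j\le J}h^jG_j,\qquad H=\sum_{j\le J}h^jH_j
\]
be the Taylor polynomials of degree $J$ of $\Xi^{-1}$ and $\log\det\Xi$ at $h=0$.
Thus $G_0=\Lambda$ and $H_0=\log\det\Sigma$. If $J\ge1$, then
$G_1=-\Lambda\Sigma_1\Lambda$ and $H_1=\Tr(\Lambda\Sigma_1)$; if $J=0$, we put
$G_1=0$ and $H_1=0$. In both cases
\begin{equation}\label{eq:G1}
H_1=-\Tr(G_1\Sigma).
\end{equation}
The contrast of \citet{IB} is
\begin{equation}\label{eq:contrast}
\ell_n(\theta)=n\av{\m(\theta)^\top G(\theta)\,\m(\theta)+H(\theta)},
\end{equation}
and $\est$ denotes any measurable minimiser of $\ell_n$ over $\Theta$. Note that
$G$ need not be positive definite.

\section{Asymptotic Behaviour of the Estimator}\label{sec:main}

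We need three further conditions.
\begin{enumerate}[label=H\arabic*.,ref=H\arabic*,leftmargin=32pt,start=3]
\item\label{H3} $X$ is ergodic, in the sense that
$T^{-1}\int_0^Tg(X_t)\,dt\to\int g\,d\nu$ in probability for every bounded
continuous $g$. The probability measure $\nu$ has moments of all orders.
\item\label{H4} $\sup_t\E|X_t|^q<\infty$ for every $q\ge1$.
\item\label{H5} If $\theta\in\Theta$ is such that $\mu_k=\mu_k^\dagger$ for all
$k$ and $a_0=a_0^\dagger$, $\nu$-almost everywhere, then $\theta=\tp$.
\end{enumerate}
Define $M_n=\sqrt n\,\Diag(h^{1/2}I,\dots,h^{1/2-L}I,\,I)$ and
$\Gamma=\Diag(\Gamma_{\beta_0},\dots,\Gamma_{\beta_L},\Gamma_\sigma)$, where, at
$\theta=\tp$,
\[
\Gamma_{\beta_k}=c_k\int(\partial_{\beta_k}\mu_k)^\top a_k^{-1}\,
\partial_{\beta_k}\mu_k\,d\nu,\qquad
[\Gamma_\sigma]_{uv}=\frac12\int
\Tr\bigl[(\partial_{\sigma_u}\Sigma)\Lambda(\partial_{\sigma_v}\Sigma)\Lambda\bigr]\,d\nu .
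\]
The rates for $\beta_0,\beta_1,\beta_2,\sigma$ are therefore $\sqrt{nh}$,
$\sqrt{n/h}$, $\sqrt{n/h^3}$, $\sqrt n$. The following are Theorems 3.1 and 3.2
of \citet{IB}.

\begin{theorem}[Consistency]\label{thm:cons}
Let $L\in\{1,2\}$ and $p\ge2$. Under \ref{H1}--\ref{H5} and \eqref{eq:regime},
$\est\pc\tp$.
\end{theorem}

\begin{theorem}[CLT]\label{thm:clt}
If, in addition, $nh^p\to0$ and $\Gamma$ is invertible, then
\[
M_n(\est-\tp)\dc\mathcal N(0,\Gamma^{-1}).
\]
\end{theorem}

\begin{rem}\label{rem:hyp}
The bracket conditions of \citet{IB} imply that each $a_k$ is invertible. Indeed,
the $x_k$-block of the $k$-fold bracket of the drift with a column of the noise
is, up to sign, the corresponding column of $P_k$, and this block vanishes for
shorter brackets. Condition~\ref{H2} has the same orders in $x$ as theirs, and
one derivative fewer in $\theta$. The following three points are implicit in
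their work, and their statements need them.
\begin{enumerate}[label=(\roman*),leftmargin=24pt]
\item Their proofs treat the entries of $\Lambda$ as functions of polynomial
growth, which is equivalent to the growth requirement in \ref{H1}. Without some
such requirement, $\Gamma$ can be infinite. An example is $L=1$,
$\mu_0=-\beta_0x_0$, $A=\sigma$ and
$\mu_1=\beta_1-x_1+\int_0^{x_0}e^{-s^4}ds$.
\item They state identifiability through $A$, but use it through $a_0=AA^\top$,
as in \ref{H5}. The contrast depends on $A$ only through $a_0$. For instance, if
$A=\sigma\in[-2,-1]\cup[1,2]$, it cannot determine the sign of $\sigma$.
\item Their CLT is stated in terms of $\Gamma^{-1}$, so it presupposes that
$\Gamma$ is invertible. We do not assume this in Theorem~\ref{thm:cons}.
\end{enumerate}
\end{rem}

\section{Proof of the Theorems}\label{sec:pf}

Conditions \ref{H1}--\ref{H5} are in force from now on.

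\subsection{Preliminaries}

We split the residual into noise and mean error:
\[
\m(\theta)=\eps-\delta(\theta),\qquad \eps=\m(\tp),\qquad
\delta_k(\theta)=h^{-k-1/2}\bigl(r_k-r_k^\dagger\bigr).
\]
The vector $\delta$ is $\cF_{t_{i-1}}$-measurable. Setting
$\varphi=\eps^\top G\eps+H$, we have
\begin{equation}\label{eq:split}
\tfrac1n\bigl\{\ell_n(\theta)-\ell_n(\tp)\bigr\}
=\av{\delta^\top G\delta}-2\av{\delta^\top G\eps}+\av{\varphi-\varphi^\dagger}.
\end{equation}
Both theorems will be derived from this identity.

\paragraph{The noise.}
The behaviour of $\eps$ is summarised as follows.

\begin{lemma}\label{lem:mom}
The coefficients of the polynomials $r_k$, $\Xi$, $G$, $H$ in $h$ belong to
$\cC^0$. Moreover:
\begin{enumerate}[label=(\roman*),nosep]
\item $\eps=\zeta+\cO(\sqrt h)$, where $\zeta\sim\mathcal N(0,\Sigma^\dagger)$
conditionally on $\cF_{t_{i-1}}$;
\item $\E_{i-1}\eps=\cO(h^{K+1/2})$;
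\item $\E_{i-1}\eps\eps^\top=\sum_{j\le K}h^j\Sigma_j^\dagger+\cO(h^{K+1/2})$.
\end{enumerate}
\end{lemma}

Call $f(h,x,y,\theta)$ \emph{regular} if it is a polynomial in $\sqrt h$ and
$y\in\R^N$ whose coefficients are continuous functions of $(x,\theta)$ with
polynomial growth. We evaluate such functions at $(x,y)=(X_{t_{i-1}},\eps)$, where
they are $\cO(1)$. For example, $G$, $H$, $\varphi$ and their first two
derivatives in $\theta$ are regular. We write
\[
\Pi f(\theta)=\iint f(0,x,y,\theta)\,
\mathcal N\bigl(0,\Sigma^\dagger(x)\bigr)(dy)\,\nu(dx),\qquad
\mathbb U_nf(\theta)=\sqrt n\av{f-\E_{i-1}f}.
\]
By dominated convergence, $\Pi f$ is continuous.

\begin{lemma}\label{lem:avg}
Let $f$ be regular, with $\theta$ ranging over $\Theta$ or over a closed ball in
$\Theta$ centred at $\tp$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\sup_\theta|\langle f\rangle-\Pi f|\pc0$.
\item If $\partial_\theta f$ is also regular, then
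$\sup_\theta|\mathbb U_nf|=O_\Prob(1)$, and
$\mathbb U_nf(\theta_n)-\mathbb U_nf(\tp)\pc0$ whenever $\theta_n\pc\tp$.
\end{enumerate}
\end{lemma}

Write $\varphi_j=\eps^\top G_j\eps+H_j$, so that
$\varphi=\sum_{j\le J}h^j\varphi_j$. The leading term $\varphi_0$ does not depend
on $\beta_0$. Let $\theta^\circ\in\Theta$ denote $\theta$ with $\beta_0$ replaced
by $\beta_0^\dagger$. By \eqref{eq:G1},
\begin{equation}\label{eq:phi1}
\Pi\varphi_1(\theta)=\int\Tr\bigl[G_1(\Sigma^\dagger-\Sigma)\bigr]d\nu,
\quad\text{and the integrand vanishes if }\theta^\circ=\tp .
\end{equation}

\paragraph{The mean error.}
We have $\cL x_k=\mu_k$. Since $\mu_2$ does not depend on $x_0$, we also have
\[
\cL^2x_2=D_2\mu_1+(\partial_{x_2}\mu_2)\mu_2,\qquad
\cL^{k+1}x_k=D_k\cdots D_1\mu_0+(\text{terms free of }\beta_0).
\]
Hence $\sigma$ does not appear in $r_k$ before order $h^{k+1}$. For $j\le k$, the
parameter $\beta_j$ first appears at order $h^{k-j+1}$, and at that order only
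through $[\Psi_j]_k\,\mu_j$, where $\Psi_j$ is free of $\beta_j$. For $j>k$ it
does not appear before order $h^2$. With $d_k=\mu_k-\mu_k^\dagger$, it follows
that
\begin{equation}\label{eq:delta}
\delta_k=h^{1/2-k}\{d_k+\cO(h)\},\qquad
\delta(\theta)-\delta(\theta^\circ)=\sqrt h\,\Psi_0d_0+\cO(h^{3/2}).
\end{equation}
Introduce the rescaled derivative
\[
\nabla=\sqrt n\,M_n^{-1}\partial_\theta
=\bigl(h^{-1/2}\partial_{\beta_0},\dots,h^{L-1/2}\partial_{\beta_L},\partial_\sigma\bigr),
\]
and let $B$ be the $N\times N_\theta$ Jacobian of $\delta$ with respect to
$\nabla$. Its $(k,\beta_j)$ block is $h^{j-k-1}\partial_{\beta_j}r_k$ and its
$(k,\sigma)$ block is $h^{-k-1/2}\partial_\sigma r_k$. The same count of powers
shows that
\begin{equation}\label{eq:B}
B\text{ and }\partial_\theta B\text{ are regular},\qquad
B_0:=B|_{h=0}=\bigl[\Psi_0\partial_{\beta_0}\mu_0,\ \dots,\
\Psi_L\partial_{\beta_L}\mu_L,\ 0\bigr].
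\end{equation}

Finally, $\delta$ and $\partial_\theta\delta$ are $\cO(h^{-3/2})$. This crude
bound is all that is needed for the next lemma, which controls the cross term in
\eqref{eq:split}.

\begin{lemma}\label{lem:offset}
$\sup_\theta\av{\delta^\top G\eps-h^{1/3}|G\delta|^2}\le O_\Prob(\sqrt h)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:cons} (Consistency)}

We proceed in two steps.
\begin{description}[nosep]
\item[Step 1.] Comparing $\est$ with $\tp$, we show that $\delta(\est)$ is small
and that $\est^\circ\pc\tp$.
\item[Step 2.] Comparing $\est$ with $\est^\circ$, we obtain consistency for
$\beta_0$.
\end{description}

\subsubsection{Step 1}

Let $Q=\delta^\top\Lambda\delta$, so that $0\le Q=\cO(h^{-3})$. We first note
that polynomial weights cost little: for every non-negative $R=\cO(1)$,
\begin{equation}\label{eq:weight}
R\,|\delta|^2\le h^{-1/4}Q+\cO(h).
\end{equation}
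Indeed, $R|\delta|^2\le R'Q$ with $R'=R\,\|\Sigma\|=\cO(1)$, and every number
$R'\ge0$ satisfies $R'\le h^{-1/4}+h^4(R')^{17}$.

We now bound the three terms of \eqref{eq:split}, uniformly in $\theta$. Since
$G=\Lambda+\cO(h)$, inequality \eqref{eq:weight} and Lemma~\ref{lem:offset} give
\[
\av{\delta^\top G\delta}\ge(1-h^{3/4})\langle Q\rangle-O_\Prob(h),\qquad
\av{\delta^\top G\eps}\le h^{1/12}\langle Q\rangle+O_\Prob(\sqrt h).
\]
By Lemma~\ref{lem:mom}(iii), $\E_{i-1}(\varphi-\varphi^\dagger)=\kappa+\cO(h)$,
where
\[
\kappa(x,\theta)=\Tr(\Lambda\Sigma^\dagger)-\log\det(\Lambda\Sigma^\dagger)-N .
\]
Applying $t-\log t\ge1$ to the eigenvalues of $\Lambda\Sigma^\dagger$ shows that
$\kappa\ge0$, with equality only if $\Sigma=\Sigma^\dagger$. As
$n^{-1/2}\le\sqrt h$, Lemma~\ref{lem:avg}(ii) gives
$\langle\varphi-\varphi^\dagger\rangle=\langle\kappa\rangle+O_\Prob(\sqrt h)$.
Therefore, for large $n$ and uniformly in $\theta$,
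\begin{equation}\label{eq:basic}
\tfrac1n\bigl\{\ell_n(\theta)-\ell_n(\tp)\bigr\}
\ge\tfrac12\langle Q\rangle+\langle\kappa\rangle-O_\Prob(\sqrt h).
\end{equation}

At $\est$ the left side is at most zero, so $\langle Q\rangle$ and
$\langle\kappa\rangle$ are both $O_\Prob(\sqrt h)$ there. Using \eqref{eq:weight}
again, and then the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:small}
\av{R\,(|\delta|+|\delta|^2)}(\est)\pc0
\qquad\text{for every non-negative }R=\cO(1).
\end{equation}
By \eqref{eq:delta}, $|d_k|\le|\delta_k|+\cO(h)$ for $k\ge1$. Hence
$\langle\kappa+\sum_{k\ge1}|d_k|^2\rangle(\est)\pc0$, and
Lemma~\ref{lem:avg}(i) yields
\[
\Pi\Bigl(\kappa+\sum\nolimits_{k\ge1}|d_k|^2\Bigr)(\est)\pc0 .
\]
This function of $\theta$ is continuous and non-negative on the compact set
$\Theta$. The $(0,0)$ block of $\Sigma$ is $a_0$, so by \ref{H5} the function
vanishes only where $\theta^\circ=\tp$. Thus $\est^\circ\pc\tp$.

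\subsubsection{Step 2}

Let a circle mark evaluation at $\theta^\circ$, and put
$e=\delta-\delta^\circ$. Then $\m^\circ=\m+e$, so that
\[
\tfrac1n\bigl\{\ell_n(\theta^\circ)-\ell_n(\theta)\bigr\}
=\av{(2\m+e)^\top G^\circ e}+\av{\m^\top(G^\circ-G)\m+H^\circ-H}.
\]
Since $\Lambda$ is free of $\beta_0$, we have $G^\circ=\Lambda+\cO(h)$. Then
\eqref{eq:delta} and \eqref{eq:orth} give
\[
G^\circ e=\sqrt h\begin{bmatrix}a_0^{-1}d_0\\0\end{bmatrix}+\cO(h^{3/2}),
\qquad 2\m_0+e_0=2\eps_0-\sqrt h\,d_0+\cO(h^{3/2}).
\]
Also, $(G^\circ-G)/h$ and $(H^\circ-H)/h$ are regular. Substituting
$\m=\eps-\delta$ in the remaining terms, we find
\begin{align*}
\frac{\ell_n(\theta^\circ)-\ell_n(\theta)}{nh}
={}&-\av{d_0^\top a_0^{-1}d_0}
+\frac2{\sqrt h}\av{d_0^\top a_0^{-1}\eps_0}
+\Bigl\langle\frac{\varphi^\circ-\varphi}{h}\Bigr\rangle\\
&+\av{\cO(1)\,(\sqrt h+|\delta|+|\delta|^2)}.
\end{align*}
At $\theta=\est$ the left side is non-negative, and the last three terms on the
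right tend to zero in probability:
\begin{itemize}[nosep]
\item the second term is $O_\Prob((nh)^{-1/2}+h^K)$ uniformly in $\theta$, by
Lemmas \ref{lem:avg}(ii) and \ref{lem:mom}(ii);
\item the third term equals
$\Pi\varphi_1(\est^\circ)-\Pi\varphi_1(\est)+o_\Prob(1)$ by
Lemma~\ref{lem:avg}(i), and this tends to zero by \eqref{eq:phi1}, Step 1 and
uniform continuity;
\item the fourth term tends to zero by \eqref{eq:small}.
\end{itemize}
By Lemma~\ref{lem:avg}(i), it follows that $\Pi(d_0^\top a_0^{-1}d_0)(\est)\pc0$.
This continuous non-negative function vanishes only where
$\beta_0=\beta_0^\dagger$, by \ref{H5} and the product form of $\Theta$. Together
with Step 1, this gives $\est\pc\tp$. \qed

\subsection{Proof of Theorem~\ref{thm:clt} (CLT)}

Let $\theta$ range over a closed ball in $\Theta$ centred at $\tp$. Put
$\tau=M_n(\theta-\tp)$ and $\theta_s=\tp+s(\theta-\tp)$, and define
\[
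\bar B(\theta)=\int_0^1B(\theta_s)\,ds,\qquad
\bar C(\theta)=\int_0^1(1-s)\,\nabla^2\varphi(\theta_s)\,ds .
\]
Taylor's formula gives $\delta=n^{-1/2}\bar B\tau$ and
$\varphi-\varphi^\dagger=n^{-1/2}\tau^\top\nabla\varphi(\tp)+n^{-1}\tau^\top\bar C\tau$.
Thus \eqref{eq:split} becomes the exact identity
\begin{equation}\label{eq:quad}
\ell_n(\theta)-\ell_n(\tp)=\tau^\top\Gamma_n(\theta)\,\tau-2\,\tau^\top Z_n(\theta),
\end{equation}
where
\[
\Gamma_n=\av{\bar B^\top G\bar B+\bar C},\qquad Z_n=\sqrt n\,\langle z\rangle,
\qquad z(\theta)=\bar B^\top G\eps-\tfrac12\nabla\varphi(\tp).
\]
The only negative power in $\nabla$ is the factor $h^{-1/2}$ attached to
$\beta_0$, and $\varphi$ depends on $\beta_0$ only through terms that carry a
factor $h$. Hence $\nabla\varphi$ and $\nabla^2\varphi$ are regular, and at $h=0$
\begin{equation}\label{eq:phider}
\nabla\varphi=(0,\dots,0,\partial_\sigma\varphi_0),\qquad
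\nabla^2\varphi=\Diag(\partial^2_{\beta_0}\varphi_1,0,\dots,0,\partial^2_\sigma\varphi_0).
\end{equation}
By \eqref{eq:B}, the summand of $\Gamma_n$ is regular, and so are $z$ and
$\partial_\theta z$. We will show that, for every sequence $\theta_n\pc\tp$,
\begin{equation}\label{eq:claims}
\Gamma_n(\theta_n)\pc\Gamma,\qquad Z_n(\theta_n)-Z_n(\tp)\pc0,\qquad
Z_n(\tp)\dc\mathcal N(0,\Gamma).
\end{equation}

\subsubsection{The quadratic term}

By \eqref{eq:B} and \eqref{eq:orth},
\begin{equation}\label{eq:infob}
\Pi(B_0^\top\Lambda B_0)(\tp)=\Diag(\Gamma_{\beta_0},\dots,\Gamma_{\beta_L},0).
\end{equation}
Up to a constant, $-\varphi_0/2$ is the log-density of $\mathcal N(0,\Sigma)$.
The two usual expressions for the Fisher information of this Gaussian family
give, at $\tp$,
\begin{equation}\label{eq:infos}
\tfrac12\,\Pi(\partial^2_\sigma\varphi_0)
=\tfrac14\,\Pi\bigl(\partial_\sigma\varphi_0\,\partial_\sigma\varphi_0^\top\bigr)
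=\Gamma_\sigma .
\end{equation}
Differentiating the integrand of \eqref{eq:phi1} twice in $\beta_0$ gives
$\Pi(\partial^2_{\beta_0}\varphi_1)(\tp)=0$. Since $\bar B(\tp)=B(\tp)$ and
$\bar C(\tp)=\frac12\nabla^2\varphi(\tp)$, these identities and \eqref{eq:phider}
show that $\Pi(\bar B^\top G\bar B+\bar C)(\tp)=\Gamma$. The first limit in
\eqref{eq:claims} now follows from Lemma~\ref{lem:avg}(i).

\subsubsection{The linear term}

We first check that
\begin{equation}\label{eq:bias}
\E_{i-1}z=\cO(h^{p/2}).
\end{equation}
For the part $\bar B^\top G\eps$ this is Lemma~\ref{lem:mom}(ii), since
$K+1/2\ge p/2$. Lemma~\ref{lem:mom}(iii) gives
$\E_{i-1}\eps\eps^\top=\Xi^\dagger+\cO(h^{p/2})$, both for $p=2$ and for $p\ge3$.
As $\nabla G$ is regular, we have, at $\tp$ and coordinate by coordinate,
\[
\E_{i-1}\nabla\varphi=\Tr[(\nabla G)\,\Xi]+\nabla H+\cO(h^{p/2}).
\]
For fixed $(x,\theta)$ and all small $h$, Jacobi's formula states that
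$\Tr[(\partial_\theta\Xi^{-1})\,\Xi]+\partial_\theta\log\det\Xi=0$. Comparing
Taylor coefficients in $h$, we see that the regular polynomial
$\Tr[(\partial_\theta G)\,\Xi]+\partial_\theta H$ has no terms of degree at most
$J$ in $h$. It is therefore zero if $J=0$, and $\cO(h^{K+1})$ if $J=K$. Passing
from $\partial_\theta$ to $\nabla$ costs at most a factor $h^{-1/2}$, and
\eqref{eq:bias} follows.

We now use the design condition, for the only time. By \eqref{eq:bias},
\[
\sup\nolimits_\theta|Z_n-\mathbb U_nz|=O_\Prob\bigl(\sqrt{nh^p}\bigr)\pc0 .
\]
The second limit in \eqref{eq:claims} thus follows from Lemma~\ref{lem:avg}(ii).

For the third limit we use the martingale CLT \citep[Theorem 2.3]{McLeish},
combined with the Cram\'er--Wold device. It states that if $\eta_{ni}$ is an
array of martingale differences with $\E\max_i|\eta_{ni}|^2\to0$ and
$\sum_i\eta_{ni}\eta_{ni}^\top\pc\Gamma$, then
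$\sum_i\eta_{ni}\dc\mathcal N(0,\Gamma)$. Take
$\eta_{ni}=n^{-1/2}(z-\E_{i-1}z)$ at $\tp$. The first condition holds because
$\sum_i\E|\eta_{ni}|^4=O(1/n)$. By \eqref{eq:bias} and Lemma~\ref{lem:avg}(i),
$\sum_i\eta_{ni}\eta_{ni}^\top\pc\Pi(zz^\top)(\tp)$. At $h=0$ and $\theta=\tp$,
\[
z=B_0^\top\Lambda y-\tfrac12(0,\dots,0,\partial_\sigma\varphi_0).
\]
The first term is odd in $y$ and the second is even, so their cross moments
vanish. Hence $\Pi(zz^\top)(\tp)=\Gamma$ by \eqref{eq:infob} and
\eqref{eq:infos}. This proves \eqref{eq:claims}.

\subsubsection{Completing the square}

Let $\tau_n^*=\Gamma^{-1}Z_n(\tp)$, so that
$\tau_n^*\dc\mathcal N(0,\Gamma^{-1})$, and write
$|\tau|_\Gamma^2=\tau^\top\Gamma\tau$. For any $\theta_n\pc\tp$, with
$\tau_n=M_n(\theta_n-\tp)$, equations \eqref{eq:quad} and \eqref{eq:claims} give
\[
\ell_n(\theta_n)-\ell_n(\tp)=|\tau_n-\tau_n^*|_\Gamma^2-|\tau_n^*|_\Gamma^2
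+o_\Prob(1)\bigl(1+|\tau_n-\tau_n^*|_\Gamma^2\bigr).
\]
This applies to $\est$, by Theorem~\ref{thm:cons}. It also applies to
$\theta_n^*=\tp+M_n^{-1}\tau_n^*$, because $M_n^{-1}\to0$. With probability
tending to one, $\theta_n^*\in\Theta$, and then
\[
0\ge\ell_n(\est)-\ell_n(\theta_n^*)
=(1+o_\Prob(1))\,\bigl|M_n(\est-\tp)-\tau_n^*\bigr|_\Gamma^2+o_\Prob(1).
\]
Hence $M_n(\est-\tp)-\tau_n^*\pc0$, which proves the theorem. \qed

\section{Conclusions}\label{sec:conc}

We have derived both limit theorems of \citet{IB} from the decomposition
\eqref{eq:split}. For consistency, it is enough that the fitted conditional mean
be close to the true one on the scale of the noise. For the CLT, the different
rates are absorbed into the regular matrix $B$. In neither case does one need to
know in advance how fast a block of the estimator converges. Two directions
remain to be explored.
\begin{enumerate}[leftmargin=20pt]
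\item \emph{Longer chains.} Step 1 uses the size of $\delta$ only through a bound
by a fixed power of $1/h$, which suggests an extension to $L\ge3$. The
computation of $\Gamma$ would have to change, as \eqref{eq:leg} below fails for
$(j,k)=(1,3)$.
\item \emph{Interacting particles.} It would be of interest to see whether
\eqref{eq:basic} and \eqref{eq:quad} also shorten the analysis of the mean-field
hypo-elliptic models of \citet{IBP}.
\end{enumerate}

\appendix
\section{Proof of the Auxiliary Lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:cov}}

Let $F(s)$ be the block column with blocks $s^kP_k/k!$, so that
$\Sigma=\int_0^1FF^\top ds$. The monomials are linearly independent in
$L^2[0,1]$. Hence there is an absolute constant $c>0$ such that, for all
$y\in\R^N$,
\[
y^\top\Sigma y=\int_0^1\Bigl|\sum_k\frac{s^k}{k!}P_k^\top y_k\Bigr|^2ds
\ge c\sum_k y_k^\top a_ky_k .
\]
The first assertion follows from \ref{H1}.

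Consider the rescaled Legendre polynomials $\psi_0=1$, $\psi_1=12s-6$ and
$\psi_2=360s^2-360s+60$. Direct integration gives, for $0\le j,k\le2$,
\begin{equation}\label{eq:leg}
\int_0^1\psi_j\psi_k\,ds=c_j\mathbf 1_{j=k},\qquad
\int_0^1\frac{s^k}{k!}\,\psi_j\,ds=
\begin{cases}1/(k-j+1)!,&k\ge j;\\0,&k<j.\end{cases}
\end{equation}
Put $\Upsilon_j(s)=\psi_j(s)P_j^\top a_j^{-1}$. Since
$P_k=D_k\cdots D_{j+1}P_j$ for $k\ge j$, we have $\int_0^1F\Upsilon_j\,ds=\Psi_j$.
Since $\psi_j$ has degree $j$ and $P_j^\top=P_k^\top(D_j\cdots D_{k+1})^\top$ for
$k\le j$, we can write $\Upsilon_j(s)=F(s)^\top T_j$ with $T_j$ independent of
$s$. For $j=0$ we take $T_0$ with blocks $a_0^{-1},0,\dots,0$. Thus
$\Psi_j=\Sigma T_j$, that is, $\Lambda\Psi_j=T_j$. Finally,
$\Psi_j^\top\Lambda\Psi_l=T_j^\top\Sigma T_l=\int_0^1\Upsilon_j^\top\Upsilon_l\,ds$,
and \eqref{eq:leg} gives \eqref{eq:orth}. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}\label{app:mom}

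By \ref{H2}, $\cL$ maps $\cC^{m+2}$ into $\cC^m$ for $m\le2K$. The functions
$\cL^kx_k$ are $x_0$, $\mu_1$ and $D_2\mu_1+(\partial_{x_2}\mu_2)\mu_2$, and they
lie in $\cC^{2K+2}$. Therefore
\begin{equation}\label{eq:reg}
\cL^{k+u}x_k\in\cC^{2(K+1-u)}\quad(u\le K+1),\qquad
V_{k,u}\in\cC^{2(K-u)+1}\quad(u\le K).
\end{equation}
It follows that $\Sigma_j\in\cC^1$. By Lemma~\ref{lem:cov}, $\Lambda$ and
$\log\det\Sigma$ lie in $\cC^0$. For $j\ge1$, $G_j$ and $H_j$ are polynomials in
the entries of $\Lambda,\Sigma_1,\dots,\Sigma_j$. This proves the first
assertion.

From now on $\theta=\tp$, and we shift time so that $t_{i-1}=0$. All bounds are
uniform in $i$, by \ref{H4}. The Burkholder--Davis--Gundy (BDG) inequality gives
$X_s-X_0=\cO(\sqrt s)$ for $s\le1$, and so $f(X_s)-f(X_0)=\cO(\sqrt s)$ for
$f\in\cC^1$. Iterating Dynkin's formula $m$ times, we obtain, for
$f\in\cC^{2m+1}$ and $0\le m\le K$,
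\begin{equation}\label{eq:dynkin}
\E_{i-1}f(X_s)=\sum_{w=0}^m\frac{s^w}{w!}\,\cL^wf(X_0)+\cO(s^{m+1/2}).
\end{equation}

Apply It\^o's formula to $s\mapsto r_k(h-s,X_s,\tp)$, which runs from
$r_k(h,X_0,\tp)$ to $X_{k,h}$. Its drift telescopes to
$(h-s)^{K+k}\cL^{K+k+1}x_k/(K+k)!$, evaluated at $X_s$. Moreover, $\cL^jx_k$ is
free of $x_0$ for $j<k$. Dividing by $h^{k+1/2}$ gives
\[
\eps=\xi+\cO(h^{K+1/2}),\qquad
\xi_k=\sum_{u=0}^Kh^{-k-1/2}\int_0^h\frac{(h-s)^{k+u}}{(k+u)!}\,V_{k,u}(X_s)\,dW_s .
\]
This proves (ii). By the BDG inequality, the $u$-th term of $\xi_k$ is
$\cO(h^u)$. Keeping the term $u=0$ and replacing $V_{k,0}(X_s)$ by $P_k(X_0)$
gives $\zeta$, and proves (i).

For (iii), we may replace $\eps$ by $\xi$. The It\^o isometry gives
\[
\E_{i-1}\xi_k\xi_l^\top=\sum_{u,v=0}^Kh^{-k-l-1}\int_0^h
\frac{(h-s)^{k+l+u+v}}{(k+u)!\,(l+v)!}\;
\E_{i-1}\bigl[(V_{k,u}V_{l,v}^\top)(X_s)\bigr]\,ds .
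\]
The terms with $u+v>K$ are $\cO(h^{K+1})$. To each of the others we apply
\eqref{eq:dynkin} with $m=K-u-v$, as \eqref{eq:reg} permits, at the cost of an
error $\cO(h^{K+1/2})$. The identity
$\int_0^h(h-s)^\alpha s^w\,ds/w!=h^{\alpha+w+1}\alpha!/(\alpha+w+1)!$ then
produces the coefficients \eqref{eq:Sigmaj}. \qed

\subsection{Proof of Lemma~\ref{lem:avg}}

(i) Terms with a factor $\sqrt h$ are negligible, so we may take
$f=g(x,\theta)y^\alpha$ with $|g|\le C(1+|x|^m)$. For each $\eta>0$, a cut-off in
$x$ and uniform approximation provide a compactly supported Lipschitz function
$g_\eta$ with $|g-g_\eta|\le\eta(1+|x|^{m+1})$. Replacing $g$ by $g_\eta$ changes
$\langle f\rangle$ and $\Pi f$ by at most a constant times $\eta$, in $L^1$ and
uniformly in $\theta$. We may therefore assume that $g$ is Lipschitz with compact
support. Then $\langle f\rangle$ is Lipschitz in $\theta$ with constant
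$O_\Prob(1)$, and it suffices to treat a fixed $\theta$.

By orthogonality of martingale differences and Lemma~\ref{lem:mom}(i),
\[
\langle f\rangle=\langle\bar g\rangle+O_\Prob(n^{-1/2}+\sqrt h),\qquad
\bar g(x)=g(x,\theta)\int y^\alpha\,\mathcal N\bigl(0,\Sigma^\dagger(x)\bigr)(dy).
\]
The function $\bar g$ is bounded and uniformly continuous, and the increments of
$X$ within a step are $\cO(\sqrt h)$. Hence
$\langle\bar g\rangle-(nh)^{-1}\int_0^{nh}\bar g(X_t)\,dt\to0$ in $L^1$, and
\ref{H3} completes the argument.

(ii) Take $q=2N_\theta$. Burkholder's inequality bounds the $L^q$ norm of a sum
of $n$ martingale differences by $C_q\sqrt n$ times the largest of their $L^q$
norms. So $\mathbb U_nf$ and
$\partial_\theta\mathbb U_nf=\mathbb U_n\partial_\theta f$ are bounded in $L^q$,
uniformly in $n$ and $\theta$. Morrey's inequality states that, on a convex body
in $\R^{N_\theta}$, the H\"older norm of exponent $1/2$ is at most a constant
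times the $W^{1,2N_\theta}$ norm. By Fubini's theorem, the H\"older norm of
$\mathbb U_nf$ is therefore $O_\Prob(1)$. Both assertions follow. \qed

\subsection{Proof of Lemma~\ref{lem:offset}}

Write $g=G\delta$, $\lambda=h^{1/3}$ and $b=n^{1/20}$. We truncate and centre the
noise:
\[
\bar\eps=\eps\mathbf 1_{|\eps|\le b}-\E_{i-1}\bigl[\eps\mathbf 1_{|\eps|\le b}\bigr],
\qquad
\Phi(\theta)=\av{g^\top\bar\eps-\tfrac\lambda2|g|^2}.
\]
We have $\E[|\eps|^2\mathbf 1_{|\eps|>b}]\le b^{-20}\E|\eps|^{22}\le C/n\le Ch$.
With Lemma~\ref{lem:mom}(ii), this gives $\E|\eps-\bar\eps|^2\le Ch$. Young's
inequality then yields, uniformly in $\theta$,
\[
\av{g^\top\eps-\lambda|g|^2}
\le\Phi(\theta)+\tfrac1{2\lambda}\av{|\eps-\bar\eps|^2}
=\Phi(\theta)+O_\Prob(h^{2/3}).
\]

Fix $\theta$. Given $\cF_{t_{i-1}}$, the variable $g^\top\bar\eps$ is centred and
lies in an interval of length $2b|g|$. Hoeffding's lemma gives
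$\E_{i-1}\exp(t\,g^\top\bar\eps)\le\exp(t^2b^2|g|^2/2)$. Taking $t=\lambda/b^2$
and conditioning successively, we get $\E\exp(tn\Phi(\theta))\le1$. Since
$h\ge1/n$,
\[
\Prob\bigl(\Phi(\theta)>\sqrt h\bigr)\le\exp(-nh^{5/6}/b^2)\le\exp(-n^{1/15}).
\]
An $n^{-4}$-net of $\Theta$ can be chosen with $O(n^{4N_\theta})$ points. By a
union bound, $\Phi\le\sqrt h$ on the whole net with probability tending to one.
Finally, $g$ and $\partial_\theta g$ are $\cO(h^{-3/2})$, so $\Phi$ has Lipschitz
constant $O_\Prob(h^{-3})=O_\Prob(n^3)$. Hence
$\sup_\theta\Phi\le\sqrt h+O_\Prob(1/n)$ with probability tending to one, which
proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem[Ditlevsen and Samson(2019)]{DS}
Ditlevsen, S. and Samson, A. (2019) Hypoelliptic diffusions: filtering and
inference from complete and partial observations.
\emph{J. R. Stat. Soc. B}, \textbf{81}, 361--384.

\bibitem[Gloter and Yoshida(2020)]{GY20}
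Gloter, A. and Yoshida, N. (2020) Adaptive and non-adaptive estimation for
degenerate diffusion processes. arXiv:2002.10164.

\bibitem[Gloter and Yoshida(2021)]{GY21}
Gloter, A. and Yoshida, N. (2021) Adaptive estimation for degenerate diffusion
processes. \emph{Electron. J. Stat.}, \textbf{15}, 1424--1472.

\bibitem[Gloter and Yoshida(2024)]{GY24}
Gloter, A. and Yoshida, N. (2024) Quasi-likelihood analysis for adaptive
estimation of a degenerate diffusion process. arXiv:2402.15256.

\bibitem[Habermann(2021)]{Hab}
Habermann, K. (2021) A semicircle law and decorrelation phenomena for iterated
Kolmogorov loops. \emph{J. Lond. Math. Soc.}, \textbf{103}, 558--586.

\bibitem[Iguchi and Beskos(2023)]{IB}
Iguchi, Y. and Beskos, A. (2023) Parameter inference for hypo-elliptic diffusions
under a weak design condition. arXiv:2312.04444.

\bibitem[Iguchi et~al.(2024)]{IBG24}
Iguchi, Y., Beskos, A. and Graham, M. M. (2024) Parameter inference for
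degenerate diffusion processes. \emph{Stochastic Process. Appl.}, \textbf{174}.
arXiv:2307.16485.

\bibitem[Iguchi et~al.(2025a)]{IBG25}
Iguchi, Y., Beskos, A. and Graham, M. M. (2025a) Parameter estimation with
increased precision for elliptic and hypo-elliptic diffusions.
\emph{Bernoulli}, \textbf{31}, 333--358.

\bibitem[Iguchi et~al.(2025b)]{IBP}
Iguchi, Y., Beskos, A. and Pavliotis, G. A. (2025b) Parameter estimation for
weakly interacting hypoelliptic diffusions. arXiv:2508.04287.

\bibitem[Kessler(1997)]{Kessler}
Kessler, M. (1997) Estimation of an ergodic diffusion from discrete observations.
\emph{Scand. J. Stat.}, \textbf{24}, 211--229.

\bibitem[Liang et~al.(2015)]{LRS}
Liang, T., Rakhlin, A. and Sridharan, K. (2015) Learning with square loss:
localization through offset Rademacher complexity.
\emph{Conference on Learning Theory}. arXiv:1502.06134.

\bibitem[McLeish(1974)]{McLeish}
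McLeish, D. L. (1974) Dependent central limit theorems and invariance principles.
\emph{Ann. Probab.}, \textbf{2}, 620--628.

\bibitem[Melnykova(2020)]{Mel}
Melnykova, A. (2020) Parametric inference for hypoelliptic ergodic diffusions
with full observations. \emph{Stat. Inference Stoch. Process.}, \textbf{23},
595--635.

\bibitem[Nguyen(2026)]{Nguyen}
Nguyen, D. (2026) Exact and approximate maximum likelihood estimation for
multivariate diffusions under high-frequency sampling. arXiv:2611.22675.

\bibitem[Pollard(1985)]{Pollard}
Pollard, D. (1985) New ways to prove central limit theorems.
\emph{Econometric Theory}, \textbf{1}, 295--313.

\bibitem[Rakhlin and Sridharan(2014)]{RS}
Rakhlin, A. and Sridharan, K. (2014) Online nonparametric regression.
\emph{Conference on Learning Theory}. arXiv:1402.2594.

\bibitem[Uchida and Yoshida(2012)]{UY}
Uchida, M. and Yoshida, N. (2012) Adaptive estimation of an ergodic diffusion
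process based on sampled data. \emph{Stochastic Process. Appl.}, \textbf{122},
2885--2924.

\bibitem[van de Geer(2000)]{vdG}
van de Geer, S. (2000) \emph{Empirical Processes in M-Estimation}. Cambridge
University Press.

\end{thebibliography}
\end{document}
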